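# A short construction of real localized Wannier functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiorenza, Monaco and Panati proved constructively that, in dimension $d\le 3$, every smooth covariant family of finite-rank projections with bosonic time-reversal symmetry has a smooth symmetric Bloch frame. We give a short, self-contained proof by one induction on dimension plus rank. The induction hypothesis is applied to both invariant hyperplanes, $k_d=0$ and $k_d=\frac12$. It then remains to join two nonvanishing vector-valued functions, with no time-reversal constraint in between. The construction is explicit and gives an analytic frame when the projections are analytic.

## 1. The theorem

After a linear change of variables, we take the reciprocal lattice to be $\mathbb Z^d$. Let $\mathcal H$ be a complex Hilbert space. Call a triple $(P,\tau,\Theta)$ **admissible**, of dimension $d$ and rank $m$, if:

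- $P(k)$, $k\in\mathbb R^d$, are orthogonal projections of finite rank $m$, and $k\mapsto P(k)$ is $C^\infty$ in operator norm;
- $\tau$ is a unitary representation of $\mathbb Z^d$ on $\mathcal H$, and $\Theta$ is antiunitary with $\Theta^2=1$;
- for all $k\in\mathbb R^d$ and $\lambda\in\mathbb Z^d$,

$$
P(k+\lambda)=\tau_\lambda P(k)\tau_\lambda^{-1},\qquad
P(-k)=\Theta P(k)\Theta^{-1},\qquad
\Theta\tau_\lambda=\tau_{-\lambda}\Theta. \tag{1}
$$

A **symmetric section** is a map $f:\mathbb R^d\to\mathcal H$ such that

$$
f(k)\in\operatorname{Ran}P(k),\qquad f(k+\lambda)=\tau_\lambda f(k),\qquad f(-k)=\Theta f(k). \tag{2}
$$

A **symmetric frame** consists of $m$ symmetric sections whose values form an orthonormal basis of $\operatorname{Ran}P(k)$ at every $k$. We allow $d=0$ and $m=0$.

**Theorem.** *If $d\le3$ or $m\le1$, every admissible triple has a smooth symmetric frame, which can be constructed explicitly. If $P$ is real-analytic, so is the frame.*

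The smooth statement for $d\le3$ is the main theorem of Fiorenza, Monaco and Panati [FMP, Theorem 3.3]. Section 5 derives its application to Schrödinger operators [FMP, Theorem 3.4].

## 2. Earlier proofs and what is new

The rank-one case is due to Nenciu [N], with a simpler proof by Helffer and Sjöstrand [HS]. For $d\le3$ and any rank, Panati [P] proved the existence of frames without the last condition in (2). We know of three routes to the full statement.

1. **Cell-by-cell extension [FMP].** One factors symmetric unitary matrices at the vertices of a half-cell. One then extends over edges, faces and the interior, separately for $d=1,2,3$, using $\pi_1(U(m))$ and $\pi_2(U(m))$. Smoothness comes from Steenrod approximation and geodesic midpoints in $U(m)$.

2. **Matching matrices.** Cornean, Herbst and Nenciu [CHN] treat $d\le2$, and Cornean and Monaco [CM] treat $d=3$. Parallel transport over a full period produces unitary matrices with $\alpha(-q)=\alpha(q)^{\mathsf T}$. These must be deformed to the identity while preserving that relation. The constructive solution perturbs $\alpha$ to control eigenvalue crossings and takes successive matrix logarithms. This route also gives analytic frames.

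3. **Classification of "Real" bundles.** De Nittis and Gomi [DG] reduce to line bundles by a stable-range theorem for $\mathbb Z_2$-CW complexes (see also [BM]). They then use Kahn's classification and compute an equivariant cohomology group. This proves the existence of a continuous symmetric frame, which can then be smoothed.

Other constructions cover part of the statement. The algorithm of [CLPS] rests on a conjectural matrix-logarithm step. The simple algorithm of Gontier, Levitt and Siraj-Dine [GLS] does not impose time-reversal symmetry on the frame. The recent treatment [MMP] concerns $d\le2$.

**What is new is the proof.** Two devices shorten it.

- The restriction of $P$ to $k_d=\frac12$ is again admissible, with time reversal $\tau_{e_d}\Theta$. Induction therefore solves the symmetry conditions on both walls of the slab $0\le k_d\le\frac12$, independently of each other. No vertex or edge conditions remain, and no symmetric homotopy is needed.
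- We join the walls by one nonvanishing vector, remove the resulting section from $P$, and apply the same induction again. No family of unitary matrices has to be contracted.

The proof uses no bundle theory, Chern classes, homotopy groups, differential equations, matrix logarithms or eigenvalue perturbation. Its only topological input is the lemma in Section 3, which is proved in full. No result from the papers above is assumed.

Several ingredients are borrowed. The half-cell, and the removal of a winding number by a character, appear in [FMP], whose argument for $d=1$ is the model for ours. The two invariant planes are familiar from Moore and Balents [MB]. Splitting off one section at a time is the classical stable-range idea. Contracting a vector by means of an omitted point or a scalar logarithm is used in [FMP, GLS]. Transport by successive projections is used in [CLPS, GLS], and smoothing by an even kernel is taken from [CHN].

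## 3. Joining a vector-valued function to a constant

Write $b=(1,0,\dots,0)\in\mathbb C^m$, where $m\ge1$. The standard basis vectors of $\mathbb Z^n$ are denoted by $e_j$.

**Lemma.** *Let $c:\mathbb R^n\to\mathbb C^m\setminus\{0\}$ be smooth and $\mathbb Z^n$-periodic, where $n\le2$ or $m=1$. One can construct $\nu\in\mathbb Z^n$ and a Lipschitz map $h:\mathbb R^n\times[0,\frac12]\to\mathbb C^m\setminus\{0\}$, periodic in its first variable, such that*

$$
h(q,0)=b,\qquad h(q,\tfrac12)=e^{-2\pi i\nu\cdot q}\,c(q).
$$

*Proof.* **Case $m=1$.** For any value of $\log c(0)$, the smooth function

$$
\ell(q)=\log c(0)+\int_0^1\frac{q\cdot\nabla c(rq)}{c(rq)}\,dr
$$

satisfies $e^{\ell}=c$. The difference $\ell(q+e_j)-\ell(q)$ is continuous with values in $2\pi i\mathbb Z$, so it is a constant $2\pi i\nu_j$. Hence $\ell(q)-2\pi i\nu\cdot q$ is periodic. Take

$$
h(q,t)=\exp\big(2t\,(\ell(q)-2\pi i\nu\cdot q)\big).
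$$

**Case $m\ge2$.** The smooth map $\hat c=c/|c|$ sends a torus of dimension at most $2$ to a sphere of dimension at least $3$. It therefore omits a unit vector $p\ne b$; we find one explicitly below. Take $\nu=0$ and follow the broken line from $b$ through $-p$ to $c(q)$:

$$
h(q,t)=\begin{cases}(1-4t)\,b-4t\,p,&0\le t\le\frac14,\\[2pt]
(4t-1)\,c(q)-(2-4t)\,p,&\frac14\le t\le\frac12.\end{cases}
$$

A zero of $h$ would make $b$ or $c(q)$ a positive multiple of $p$, which is excluded.

To find $p$, let the integer $L\ge1$ be a Lipschitz constant of $\hat c$. Put $R=26L^2$ and $M=5LR$. The image of $\hat c$ is covered by at most $M^2$ closed balls of radius $L/M=1/(5R)$, centred at the values of $\hat c$ on $M^{-1}\mathbb Z^n$. Consider the $R^3$ unit vectors

$$
\big(x_1+ix_2,\ x_3+i\sqrt{1-|x|^2},\ 0,\dots,0\big),\qquad x\in\tfrac1{2R}\{1,\dots,R\}^3.
$$

None equals $b$. They are at least $1/(2R)$ apart, so each ball contains at most one of them. Since $R^3>25L^2R^2=M^2$, one of them lies outside all the balls. Take it as $p$. ∎

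## 4. Proof of the theorem

We use induction on $d+m$. For $m=0$ the frame is empty, so let $m\ge1$.

**Step 1. One section suffices.** Suppose $\phi$ is a smooth symmetric section with $\|\phi(k)\|=1$, analytic if $P$ is. The projections $P(k)-|\phi(k)\rangle\langle\phi(k)|$ satisfy (1) and have rank $m-1$. They are smooth, and analytic if $P$ is. By induction they have a symmetric frame, and adjoining $\phi$ gives one for $P$. It remains to construct $\phi$.

If $d=0$, take a nonzero $x\in\operatorname{Ran}P$. The vectors $x+\Theta x$ and $i(x-\Theta x)$ lie in $\operatorname{Ran}P$, are fixed by $\Theta$, and are not both zero. Normalize a nonzero one.

From now on $d\ge1$. Write $k=(q,t)\in\mathbb R^{d-1}\times\mathbb R$ and $T=\tau_{e_d}$. For $\mu\in\mathbb Z^{d-1}$, write $\tau_\mu=\tau_{(\mu,0)}$.

**Step 2. Solve on both walls.** The family $P(\cdot,0)$ is admissible with time reversal $\Theta$. The family $P(\cdot,\frac12)$ is admissible with time reversal $T\Theta$, because (1) gives

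$$
(T\Theta)^2=1,\qquad (T\Theta)\tau_\mu=\tau_{-\mu}(T\Theta),\qquad
(T\Theta)P(q,\tfrac12)(T\Theta)^{-1}=P(-q,\tfrac12).
$$

By induction, both have smooth symmetric frames. Regard the frame at $t=0$ as a family of linear isometries $\Phi(q):\mathbb C^m\to\operatorname{Ran}P(q,0)$. Let $v(q)$ be the first vector of the frame at $t=\frac12$.

**Step 3. Join the walls.** The function $\|\partial_tP\|$ is continuous and periodic. Fix an integer $N>\sup\|\partial_tP\|$. For $0\le t\le\frac12$, set

$$
\Psi(q,t)=P(q,t)\,P\big(q,\tfrac{N-1}{N}t\big)\cdots P\big(q,\tfrac1Nt\big)\,\Phi(q).
$$

If two projections satisfy $\|Q-Q'\|<1$, then $Q'$ is injective on $\operatorname{Ran}Q$. Indeed, $Qx=x$ and $Q'x=0$ give $x=(Q-Q')x$, so $x=0$. Applying this to each factor shows that $\Psi(q,t)$ is injective, hence an isomorphism from $\mathbb C^m$ onto $\operatorname{Ran}P(q,t)$. Moreover, $\Psi$ is smooth, $\Psi(q,0)=\Phi(q)$, and $\Psi(q+\mu,t)=\tau_\mu\Psi(q,t)$.

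Define $c(q)$ by $\Psi(q,\frac12)c(q)=v(q)$. Explicitly, $c=(A^*A)^{-1}A^*v$ with $A=\Psi(\cdot,\frac12)$. Thus $c$ is smooth, periodic and nowhere zero. Take $\nu$ and $h$ from the lemma, with $n=d-1$, and put

$$
f(q,t)=\Psi(q,t)\,h(q,t),\qquad 0\le t\le\tfrac12.
$$

This map is Lipschitz and nowhere zero. It takes values in $\operatorname{Ran}P(q,t)$ and satisfies $f(q+\mu,t)=\tau_\mu f(q,t)$. Its boundary values are $\Phi(q)b$ and $e^{-2\pi i\nu\cdot q}v(q)$. Replacing $q$ by $-q$ conjugates the character $e^{-2\pi i\nu\cdot q}$, and $T\Theta$ is antilinear. Therefore

$$
f(-q,0)=\Theta f(q,0),\qquad f(-q,\tfrac12)=T\Theta f(q,\tfrac12). \tag{3}
$$

**Step 4. Reflect.** For $-\frac12\le t\le0$, define $f(q,t)=\Theta f(-q,-t)$. By (3), the two definitions agree at $t=0$, and $f(q,\frac12)=Tf(q,-\frac12)$. We can therefore extend $f$ continuously to $\mathbb R^d$ by

$$
f(q,t+j)=T^jf(q,t),\qquad |t|\le\tfrac12,\quad j\in\mathbb Z.
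$$

By (1), the extension satisfies the first two conditions in (2). The third holds for $|t|\le\frac12$ because $\Theta^2=1$, and then everywhere because

$$
f(-q,-t-j)=T^{-j}\Theta f(q,t)=\Theta f(q,t+j).
$$

So $f$ is a nowhere-zero symmetric section. Since $T$ and $\Theta$ are isometries, $f$ is globally Lipschitz, say with constant $K$. Since $\|f\|$ is periodic, $f$ is bounded and $\delta=\inf\|f\|>0$.

**Step 5. Smooth.** Choose $\varepsilon>0$ with $\varepsilon Kd<\delta$, and set

$$
F(k)=\int_{\mathbb R^d}e^{-\pi|x|^2}f(k-\varepsilon x)\,dx.
$$

As the convolution of a bounded function with a Gaussian, $F$ is real-analytic. The kernel is real and even, so $F$ inherits the last two conditions in (2). Hence $PF$ is a symmetric section.

The kernel has mass $1$ and first absolute moment at most $\sqrt{d/2\pi}\le d$. Therefore

$$
\|P(k)F(k)-f(k)\|=\|P(k)(F(k)-f(k))\|\le\varepsilon Kd<\delta,
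$$

and $PF$ never vanishes. The section

$$
\phi(k)=\frac{P(k)F(k)}{\|P(k)F(k)\|}
$$

is symmetric and smooth, and it is analytic if $P$ is. This completes the induction. ∎

**Constructivity.** The recursion is finite. Apart from picking a nonzero vector when $d=0$, each step is an explicit formula or the finite search for $p$. The parameters $N$, $L$ and $\varepsilon$ are fixed by the stated bounds.

**The dimension bound.** The hypothesis $d\le3$ is used only to find $p$. It cannot be dropped, since there are counterexamples for $d=4$ and $m\ge2$ [DG].

## 5. Real, exponentially localized Wannier functions

Let $d\le3$. Let $\Gamma\subset\mathbb R^d$ be a lattice with unit cell $Y$, and let $B$ be a unit cell of the dual lattice $\Gamma^*$. Let $V\in L^2_{\rm loc}(\mathbb R^d)$ be real and $\Gamma$-periodic.

We use the following standard facts of Bloch–Floquet theory [RS, §XIII.16]. The operators

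$$
H(k)=(-i\nabla+k)^2+V\qquad\text{on }\mathcal H=L^2(\mathbb R^d/\Gamma)
$$

are self-adjoint on the common domain $H^2(\mathbb R^d/\Gamma)$ and have compact resolvent. Their ordered eigenvalues, the Bloch bands, are continuous in $k$. The map

$$
(W\phi)(x)=\frac1{|B|}\int_Be^{ik\cdot x}\phi(k)(x)\,dk
$$

is unitary from $L^2(B,dk/|B|;\mathcal H)$ onto $L^2(\mathbb R^d)$, and it carries $\int^\oplus H(k)$ to $-\Delta+V$.

Let $P(k)$ be the spectral projection of a finite family of bands which, at each $k$, is separated from the rest of the spectrum of $H(k)$ by a gap bounded below uniformly in $k$. Let $m$ be its rank.

**Corollary.** *One can construct real-valued functions $w_1,\dots,w_m$ whose $\Gamma$-translates form an orthonormal basis of $W\int^\oplus\operatorname{Ran}P(k)$, and which satisfy $e^{\beta|x|}w_a\in L^2(\mathbb R^d)$ for some $\beta>0$.*

In particular, $\langle x\rangle^rw_a\in L^2(\mathbb R^d)$ for every $r$, as asserted in [FMP, Theorem 3.4].

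*Proof.* Let $\tau_\lambda$ be multiplication by $e^{-i\lambda\cdot y}$, for $\lambda\in\Gamma^*$, and let $\Theta$ be complex conjugation. Then (1) holds with $H$ in place of $P$, and hence for $P$.

The map $k\mapsto H(k)$ is a polynomial with values in the bounded operators from $H^2$ to $L^2$. By the gap condition, the contour in

$$
P(k)=\frac1{2\pi i}\oint(z-H(k))^{-1}\,dz
$$

can be kept fixed locally in $k$. Thus $P$ is real-analytic, and the theorem gives an analytic symmetric frame $\phi_1,\dots,\phi_m$.

Put $w_a=W\phi_a$. The translate $w_a(\cdot-\gamma)$ is the image under $W$ of $e^{-ik\cdot\gamma}\phi_a(k)$. The latter functions form an orthonormal basis of $\int^\oplus\operatorname{Ran}P(k)$.

Finally, consider the $L^2(Y)$-valued function $G_a(k)(y)=e^{ik\cdot y}\phi_a(k)(y)$. It is real-analytic and $\Gamma^*$-periodic, and $G_a(-k)=\overline{G_a(k)}$. Its Fourier coefficients are therefore real-valued functions whose $L^2(Y)$-norms decay exponentially. These coefficients are exactly the restrictions $w_a(\cdot+\gamma)|_Y$, $\gamma\in\Gamma$. ∎
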